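\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\OO}{\mathrm O}
\newcommand{\db}{\bar\partial}
\newcommand{\hU}{\widehat U}
\newcommand{\hx}{\hat\xi}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Cumulants from linear Ward identities]{Linear statistics in the determinantal Coulomb gas: cumulants from linear Ward identities}
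\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ particles in the plane, forming a Coulomb gas at $\beta=2$ in a general potential $U$, and a smooth linear statistic $\cL_N=\sum_i f(z_i)$. Bourgade, Le Doussal and Schehr recently proved that, for real-analytic data, the third and fourth cumulants of $\cL_N$ are given at large $N$ by explicit integrals over the boundary of the droplet. We give a short proof of their theorem, with the same error terms. It uses neither asymptotics of orthogonal polynomials or Bergman kernels, nor any deformation of the droplet. We construct differential operators that almost preserve the polynomials of degree less than $N$. The trace of such an operator does not see a change of potential, and this gives a closed linear recursion for the cumulants. The only substantial tool is H\"ormander's $\db$-estimate. The proof applies to $C^\infty$ data, and shows that the cumulant of any order $q\ge2$ equals $c_qN^{2-q}+\OO(N^{1-q})$.
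\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview and previous work}

The planar Coulomb gas at inverse temperature $\beta=2$ describes both the eigenvalues of random normal matrices and free fermions in the lowest Landau level. At large $N$ its particles fill a compact set, the droplet. A smooth linear statistic has Gaussian fluctuations of order one. This was proved in \cite{RV} for the Ginibre ensemble, in \cite{AHM} for general potentials, and in \cite{LS,BBNY} for all $\beta$.

The higher cumulants measure the departure from this Gaussian limit. Wiegmann and Zabrodin \cite{WZ} predicted the leading third and fourth cumulants for a general droplet. For radial data, cumulants of all orders were computed in \cite{DLMS} by tilting the potential. Bourgade, Le Doussal and Schehr \cite{BLS} gave a formal derivation of the third and fourth cumulants for all $\beta$ and all dimensions $d\geq 2$. They also proved the formulas for $d=\beta=2$ and real-analytic data \cite[Proposition~4.1]{BLS}, and it is this theorem that concerns us.

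The proof in \cite{BLS} constructs a two-parameter family of droplets by a Cauchy--Kowalevski argument. Along this family it makes uniform the Hedenmalm--Wennman asymptotics of orthogonal polynomials \cite{HW}, sums them, and joins the result to Berman's bulk expansion \cite{Berman}. It then differentiates the expansion by finite differences and evaluates shape derivatives. More recently, Byun, Hedenmalm, Wennman and Yoo \cite{BHWY} obtained large $N$ expansions of the one-point function and of the free energy for analytic potentials. Their work also builds on orthogonal-polynomial asymptotics and on deformations of the droplet. The analytic dependence of the droplet on the potential is studied by Ameur and Saksman \cite{AS}.

The purpose of this paper is to prove the theorem without any of these tools. We work with a single droplet, and all we need to know about the correlation kernel is an elementary upper bound on its diagonal.

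Several ingredients have earlier sources. Differential operators that act on the filled Landau level by a scalar are the basis of the $W_\infty$ symmetry of Cappelli, Trugenberger and Zemba \cite{CTZ}. The identities we obtain from such operators are akin to Richardson's conservation of moments in Hele-Shaw flow \cite{Ri}. Almost holomorphic extensions and H\"ormander's estimate are standard in Bergman kernel theory \cite{BBS}, and the use of the obstacle function as a weight goes back at least to \cite{Berman,AHM0}. Lemma~\ref{lem:split} iterates a decomposition of test functions from \cite{AHM}, and Lemma~\ref{lem:mean} is a crude form of the Ward-identity argument of that paper. What we add is the construction of approximate symmetries for a general potential, up to the edge of the droplet, and the recursion which they imply.

The rest of this section states the result and outlines the method. Section~\ref{sec:recursion} establishes the recursion, and Section~\ref{sec:calc} solves its first three steps. Appendix~\ref{app:ginibre} contains an exact check.

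\subsection{The gas and its linear statistics}

The positions $z_1,\dots,z_N\in\C$ have the law
\begin{equation}\label{law}
\frac1{Z_{N,U}}\prod_{i<j}|z_i-z_j|^2\,e^{-2N\sum_iU(z_i)}\prod_i\dd^2z_i ,
\end{equation}
where $\dd^2z$ is Lebesgue measure. We write $\langle\cdot\rangle_U$ for the average, $\langle\cdot\rangle_c$ for cumulants, $\cL_N(h)=\sum_ih(z_i)$, and $\Delta=4\partial\db$. We make the following assumptions.
\begin{enumerate}[(i)]
\item The functions $U\in C^\infty(\C)$ and $f\in C_c^\infty(\C)$ are real. For some $\eta>0$, $U(z)\ge(1+\eta)\log|z|$ when $|z|$ is large.
\item The droplet is $\overline D$, where $D$ is the interior of a $C^\infty$ Jordan curve $\Gamma$, and $a:=\Delta U$ is positive on $\overline D$.
\item The measure $\dd\nu=\frac a{2\pi}\mathbf 1_D\,\dd^2z$ has mass one. For some constant $\ell$, the function
\[
\hU(z)=\ell+\int\log|z-\zeta|\,\dd\nu(\zeta)
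\]
equals $U$ on $\overline D$ and is strictly less than $U$ elsewhere.
\end{enumerate}
These are the assumptions of \cite[Section~4]{BLS}, except that $U$, $f$ and $\Gamma$ need not be analytic.

Let $n$ be the outward unit normal of $\Gamma$, seen as a complex number, $\dd S$ the arclength, and $M$ the curvature (equal to $1$ for the unit circle). For a smooth function $w$ on $\Gamma$, let $\Lambda^+w$ be the derivative along $n$ of its bounded harmonic extension to the exterior. We set
\[
J[w]=\partial_nw-\Lambda^+(w|_\Gamma),\qquad J=J[f].
\]
Finally, $f^D$ is the function equal to $f$ on $\overline D$ that is continuous on $\C$, and bounded and harmonic outside $\overline D$.

\subsection{Main results}

Implied constants may depend on $U$, on the test functions and on fixed integers, but never on $N$.

\begin{theorem}\label{thm}
Assume {\rm(i)--(iii)}. Then
\begin{align}
\langle\cL_N(f)^3\rangle_c&=\frac1{8\pi N}\int_\Gamma\frac{J^3}a\,\dd S+\OO(N^{-2}),\label{c3}\\
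\langle\cL_N(f)^4\rangle_c&=\frac1{16\pi N^2}\int_\Gamma\left[\frac{4J^3\Delta f}{a^2}-\Big(\frac{2M}{a^2}+\frac{\partial_na}{a^3}\Big)J^4-3\frac{J^2}a\Lambda^+\Big(\frac{J^2}a\Big)\right]\dd S+\OO(N^{-3}).\label{c4}
\end{align}
Moreover, for every $q\ge2$ there is a number $c_q=c_q(U,f)$ such that
\begin{equation}\label{cq}
\langle\cL_N(f)^q\rangle_c=c_qN^{2-q}+\OO(N^{1-q}).
\end{equation}
\end{theorem}

For analytic data, \eqref{c3} and \eqref{c4} are \cite[Proposition~4.1]{BLS}. The error terms cannot be improved; see Appendix~\ref{app:ginibre}.

\subsection{Outline of the method}\label{sec:method}

As in \cite{DLMS,BLS}, we tilt the potential to $U_s=U+sf/2$. For complex $h\in C_c^\infty(\C)$ we put
\[
m_s(h)=\frac1N\langle\cL_N(h)\rangle_{U_s},\qquad m^{(k)}(h)=\partial_s^km_s(h)\big|_{s=0}.
\]
The function $Z(s)=\langle e^{-Ns\cL_N(f)}\rangle_U$ satisfies $Z'/Z=-N^2m_s(f)$. Therefore
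\begin{equation}\label{tilt}
\langle\cL_N(f)^{k+1}\rangle_c=(-1)^kN^{1-k}m^{(k)}(f).
\end{equation}

Let $\cP$ be the space of polynomials in $z$ of degree less than $N$. Suppose that a differential operator $B$ maps $\cP$ to itself. Then $\sum_iB_i$, where $B_i$ acts on $z_i$, multiplies the Vandermonde determinant by $\Tr B$. Integrating by parts against the tilted weight gives
\[
Nm_s(h_s)=\Tr B
\]
for an explicit function $h_s$, polynomial in $s$. The right side does not depend on $s$. In contrast to the usual Ward identity, no two-body term appears. Differentiating $k$ times therefore expresses $m^{(k)}(h_0)$ through $m^{(0)},\dots,m^{(k-1)}$.

Exact symmetries are scarce, but each derivative in $s$ costs at most a factor $N^2$. So it suffices that $B$ preserve $\cP$ up to a high power of $1/N$. We show that such operators are plentiful: every real test function is, to leading order, of the form $2\Re h_0$.

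\section{Derivation of the recursion}\label{sec:recursion}

\subsection{Notation and classical facts}

Throughout, $N$ is large. Let $\Omega=\C\setminus D$ and $\delta(z)=\dist(z,D)$. For $j\in\mathbb Z$, let $\cH_j$ be the set of functions that are smooth on the closed set $\Omega$, holomorphic in its interior, and $\OO(|z|^j)$ at infinity. Let $\|\cdot\|$ be the norm of $L^2(e^{-2NU}\dd^2z)$. We use three classical facts.

\begin{enumerate}[(A)]
\item \emph{Determinantal structure.} Let $\mathcal K(z,\zeta)$ be the kernel of the orthogonal projection of $L^2(\C)$ onto $e^{-NU}\cP$, so that $\iint|\mathcal K|^2=N$. The one-point function of \eqref{law} is
\[
\rho(z)=\mathcal K(z,z)=\max\{|p(z)|^2e^{-2NU(z)}:p\in\cP,\ \|p\|=1\},
\]
and the two-point function is $\rho(z)\rho(\zeta)-|\mathcal K(z,\zeta)|^2$.

\item \emph{Boundary regularity} \cite[Theorems~3.5 and~3.6]{Po}. The conformal map $\phi$ from the exterior of $\Gamma$ onto the exterior of the unit disk, fixing $\infty$, is smooth on $\Omega$, and $\phi'\neq0$ there. By Fourier series on the circle, every smooth real function on $\Gamma$ is then the trace of $2\Re\theta$ for some $\theta\in\cH_0$.

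\item \emph{H\"ormander's estimate} \cite[Theorem~4.4.2]{Ho}. If $\varphi$ is subharmonic on $\C$ and $x\in L^2(e^{-\varphi})$, then $\db y=x$ has a solution with
\[
\int|y|^2e^{-\varphi}(1+|z|^2)^{-2}\,\dd^2z\le\int|x|^2e^{-\varphi}\,\dd^2z .
\]
\end{enumerate}

We change $a$ outside a neighborhood of $\overline D$ so that it is smooth and positive on $\C$, and we define
\[
\xi_s=2\partial U_s=\xi_0+s\,\partial f,\qquad \hx(z)=2\partial\hU(z)=\int\frac{\dd\nu(\zeta)}{z-\zeta},\qquad L=\frac2a\,\db .
\]
Thus $L\xi_0=1$ near $\overline D$, $\hx=\xi_0$ on $\overline D$, and $\hx|_\Omega\in\cH_{-1}$.

The function $\hU$ is $C^1$, being the potential of a bounded density. It is smooth on $\overline D$ and, by (B), on $\Omega$, where $\hU-\log|\phi|$ is bounded and harmonic with smooth boundary values. Hence $\nabla\hU$ is Lipschitz on $\C$. The gap $W=U-\hU$ vanishes on $\Gamma$ with its gradient, and $\Delta W=\Delta U$ on $\Omega$. So, on $\Omega$ near $\Gamma$,
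\begin{equation}\label{gap}
W=\tfrac12a\delta^2+\OO(\delta^3),\qquad \xi_0-\hx=2\partial W=\bar n\,a\,\delta+\OO(\delta^2),
\end{equation}
where $a$ and $n$ are taken at the nearest point of $\Gamma$. Together with (i) and (iii), this gives $W\ge c\log(1+\delta^2)$ on $\C$ for some $c>0$. Consequently, for fixed $j,l\ge0$,
\begin{equation}\label{laplace}
\int_\Omega\delta^j(1+\delta)^le^{-2NW}\dd^2z=\OO(N^{-(j+1)/2}).
\end{equation}

To a \emph{symbol} $b(z,\xi)=\sum_jb_j(z)\xi^j$, polynomial in $\xi$, we associate the operator
\[
\Op(b)=\sum_jb_j(z)N^{-j}\partial^j .
\]
For holomorphic $p$ we have $\db\Op(b)p=\Op(\db_zb)p$.

\begin{lemma}\label{lem:bounds}
We have $\rho\le\frac{Na}{2\pi}+\OO(\sqrt N)$ on $\overline D$, and $\rho\le CNe^{-2NW}$ on $\C$. For $j\geq0$ and $p\in\cP$ with $\|p\|=1$,
\begin{equation}\label{cauchy}
\big|\Op\big((\xi-\hx)^j\big)p\big|\le C_jN^{(1-j)/2}e^{N\hU}\quad\text{on }\C .
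\end{equation}
\end{lemma}

\begin{proof}
Let $z\in\overline D$. For $|\zeta|<1$, write $U(z+\zeta)=\Re Q(\zeta)+\frac14a(z)|\zeta|^2+\OO(|\zeta|^3)$, with $Q$ a holomorphic polynomial. The sub-mean inequality for $|p(z+\zeta)e^{-NQ(\zeta)}|^2$ on circles gives
\[
1\ge|p(z)|^2e^{-2NU(z)}\int_{|\zeta|<1}e^{-N(a(z)|\zeta|^2/2+C|\zeta|^3)}\dd^2\zeta .
\]
The integral is $\frac{2\pi}{Na(z)}+\OO(N^{-3/2})$, so the first bound follows from (A). Outside $\overline D$, the function $\log|p|-N\hU$ is subharmonic and tends to $-\infty$ at infinity. By the maximum principle, $|p|\le C\sqrt Ne^{N\hU}$ on $\C$, which is the second bound. Finally,
\[
\Op\big((\xi-\hx)^j\big)p(z)=N^{-j}\partial_\zeta^j\big[p(z+\zeta)e^{-N\hx(z)\zeta}\big]_{\zeta=0}.
\]
On the circle $|\zeta|=N^{-1/2}$ we have $\hU(z+\zeta)=\hU(z)+\Re(\hx(z)\zeta)+\OO(1/N)$, so the bracket is at most $C\sqrt Ne^{N\hU(z)}$ in modulus. Cauchy's estimate gives \eqref{cauchy}.
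\end{proof}

\subsection{Decomposition of a test function}

\begin{lemma}\label{lem:split}
Let $h\in C_c^\infty(\C)$ be real and let $K\ge0$. There are $g\in C_c^\infty(\C)$ and $\alpha_j\in\cH_j$, $0\le j\le K$, such that $h=2\Re g$ and, on $\Omega$ near $\Gamma$,
\begin{equation}\label{split}
g=G+\OO(\delta^{K+1}),\qquad\text{where}\quad G=\sum_{j=0}^K\alpha_j\,(\xi_0-\hx)^j .
\end{equation}
In particular, $L^jg=j!\,\alpha_j$ on $\Gamma$ for $j\le K$.
\end{lemma}

\begin{proof}
The function $\psi=\phi/\phi'$ belongs to $\cH_1$ and equals $n/|\phi'|$ on $\Gamma$. By \eqref{gap},
\[
\psi\,(\xi_0-\hx)=\frac a{|\phi'|}\,\delta+\OO(\delta^2),
\]
whose leading coefficient is positive. Suppose that $\alpha_0,\dots,\alpha_{j-1}$ have been chosen so that
\[
h-2\Re\sum_{l<j}\alpha_l(\xi_0-\hx)^l=r\,\delta^j+\OO(\delta^{j+1})
\]
with $r$ a smooth real function on $\Gamma$. By (B), there is $\theta\in\cH_0$ with $2\Re\theta=r\,(|\phi'|/a)^j$ on $\Gamma$. The choice $\alpha_j=\theta\psi^j$ cancels the term $r\delta^j$. After $K+1$ steps, $h=2\Re G+\OO(\delta^{K+1})$. Take $\Re g=h/2$, and let $\Im g$ be any real function in $C_c^\infty(\C)$ that equals $\Im G$ on $\Omega$ near $\Gamma$. The last assertion holds because $L\alpha_j=0$ and $L(\xi_0-\hx)=1$ there.
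\end{proof}

We call such a function $g$ a \emph{lift of $h$ of order $K$}. It does not depend on $N$.

\subsection{The first moment}

\begin{lemma}\label{lem:mean}
For every $h\in C_c^\infty(\C)$ we have $m^{(0)}(h)=\nu(h)+\OO(1/N)$.
\end{lemma}

\begin{proof}
The signed measure $\tau=\rho\,\dd^2z-N\nu$ has total mass zero. By Lemma~\ref{lem:bounds} and \eqref{laplace}, its positive part has mass $\OO(\sqrt N)$. Hence its total variation is $\OO(\sqrt N)$. We may assume that $h$ is real, and it suffices to prove $\tau(g)=\OO(1)$ for a lift $g$ of order $0$.

Put $v=Lg$ and $\omega(z,\zeta)=\frac{v(z)-v(\zeta)}{z-\zeta}$, a bounded symmetric kernel. Multiply the density \eqref{law} by $v(z_i)$, apply $\partial_{z_i}$, integrate, and sum over $i$. This gives the usual Ward identity
\[
\Big\langle\cL_N(\partial v)+\tfrac12\sum_{i\ne j}\omega(z_i,z_j)-N\cL_N(v\xi_0)\Big\rangle_U=0 .
\]
By (A), it implies $\frac12\iint\omega\,\rho\otimes\rho-N\int v\xi_0\rho=\OO(N)$. Substitute $\rho\,\dd^2z=N\nu+\tau$. The terms without $\tau$ cancel, since $\frac12\iint\omega\,\dd\nu\,\dd\nu=\nu(v\hx)=\nu(v\xi_0)$. The term quadratic in $\tau$ is $\OO(N)$. Therefore $\tau(\Xi)=\OO(1)$, where
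\[
\Xi(z)=\int\omega(z,\zeta)\,\dd\nu(\zeta)-v(z)\xi_0(z)=v(z)\big(\hx(z)-\xi_0(z)\big)-\frac1\pi\int_D\frac{\db g(\zeta)}{z-\zeta}\,\dd^2\zeta .
\]
Since $g=\alpha_0$ on $\Gamma$, the Cauchy--Pompeiu formula evaluates the last integral, with its factor $1/\pi$. It equals $g(z)-\alpha_0(\infty)$ in $D$ and $\alpha_0(z)-\alpha_0(\infty)$ outside. Thus $\Xi+g-\alpha_0(\infty)$ vanishes in $D$ and is $\OO(\delta)$ on $\Omega$. As $\int\delta\rho=\OO(1)$ by Lemma~\ref{lem:bounds} and \eqref{laplace}, we get $\tau(g)=\OO(1)$.
\end{proof}

\subsection{Operators that almost preserve the polynomials}

Given a lift $g$ of order $K$, define
\begin{equation}\label{symbol}
b(z,\xi)=\sum_{j=0}^K\frac{L^jg(z)}{j!}\,\big(\xi-\xi_0(z)\big)^j,\qquad B=\Op(b).
\end{equation}
The coefficients of $b$ belong to $C_c^\infty(\C)$. Since $\db=\frac a2L$ and $L\xi_0=1$, the sum for $\db_zb$ telescopes:
\begin{equation}\label{telescope}
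\db_zb=\frac a2\,\frac{L^{K+1}g}{K!}\,(\xi-\xi_0)^K\quad\text{for }z\in\overline D .
\end{equation}

\begin{lemma}\label{lem:B}
For $p\in\cP$ with $\|p\|=1$, the distance from $Bp$ to $\cP$ in the norm $\|\cdot\|$ is at most $CN^{(1-K)/2}$.
\end{lemma}

\begin{proof}
We first replace $Bp$ by a function that is holomorphic outside $\overline D$, and then apply (C).

For $z\in\Omega$, let $\tilde b(z,\xi)=\sum_{j\le K}\alpha_j(z)(\xi-\hx(z))^j$. Near $\Gamma$ we have $\partial_\xi^j\tilde b(z,\xi_0)=L^jG$, so Taylor's formula in $\xi$ gives
\[
b-\tilde b=\sum_{j\le K}\frac{L^j(g-G)}{j!}\,(\xi-\xi_0)^j .
\]
Here $L^j(g-G)=\OO(\delta^{K+1-j})$ by \eqref{split}, and $\xi_0-\hx=\OO(\delta)$. Expanding around $\hx$ instead, we get
\begin{equation}\label{diff}
b-\tilde b=\sum_{j\le K}d_j\,(\xi-\hx)^j,\qquad|d_j|\le C\delta^{K+1-j}(1+\delta)^K .
\end{equation}
This bound holds on all of $\Omega$, because $d_j=-\alpha_j=\OO(|z|^j)$ for large $|z|$.

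Let $\tilde p$ equal $Bp$ in $D$ and $\Op(\tilde b)p$ on $\Omega$. By \eqref{diff}, \eqref{cauchy} and \eqref{laplace},
\[
\|Bp-\tilde p\|^2\le C\sum_{j\le K}N^{1-j}N^{-(K+1-j)-1/2}\le CN^{-K}.
\]
The function $\tilde p$ is continuous across $\Gamma$ by \eqref{diff}. It is holomorphic outside $\overline D$, and it is $\OO(|z|^{N-1})$ at infinity because $\alpha_j\in\cH_j$ and $\hx\in\cH_{-1}$. Hence the distribution $\db\tilde p$ is the function $\mathbf 1_D\Op(\db_zb)p$. By \eqref{telescope} and \eqref{cauchy},
\[
|\db\tilde p|\le CN^{(1-K)/2}e^{N\hU}\mathbf 1_D .
\]

Apply (C) with $\varphi=2(N-1)\hU$. We obtain $y$ with $\db y=\db\tilde p$ and
\[
\int|y|^2\varpi\,\dd^2z\le CN^{1-K},\qquad\varpi:=e^{-2(N-1)\hU}(1+|z|^2)^{-2}.
\]
The weight $\varpi$ is comparable to $|z|^{-2N-2}$ at infinity. The entire function $\tilde p-y$ lies in $L^2(\varpi)$, so it belongs to $\cP$. Finally, $W\ge c\log(1+\delta^2)$ and $\hU$ is bounded below, so that
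\[
e^{-2NU}=e^{-2(N-1)\hU}e^{-2\hU-2NW}\le C\varpi
\]
with $C$ independent of $N$. Thus $\|y\|^2\le CN^{1-K}$, and $\tilde p-y$ is the required polynomial.
\end{proof}

\subsection{Ward identity and derivatives of the mean}

Write $b=\sum_jb_j(z)\xi^j$, and let
\[
h_s=\sum_j(\xi_s-N^{-1}\partial)^j\,b_j ,\qquad g_l=(\partial f)^lL^lg .
\]
If the derivatives are dropped, $h_s$ becomes $b(z,\xi_s)$. So by \eqref{symbol},
\begin{equation}\label{hs}
h_s=\sum_{l=0}^K\frac{s^l}{l!}\,g_l+\frac1N\,r_s ,
\end{equation}
where $r_s$ is a polynomial in $s$ and $1/N$ whose coefficients are fixed functions in $C_c^\infty(\C)$.

\begin{lemma}\label{lem:ward}
If $k\ge1$ and $K\ge4k+3$, then $\partial_s^k\big[m_s(h_s)\big]_{s=0}=\OO(1/N)$.
\end{lemma}

\begin{proof}
Let $\Psi\in\cP^{\otimes N}$ be the Vandermonde determinant, normalized in $L^2(e^{-2NU})^{\otimes N}$. Let $T:\cP\to\cP$ be $B$ followed by the orthogonal projection onto $\cP$. Since $\Psi$ is a determinant built on a basis of $\cP$, we have $\sum_iT_i\Psi=(\Tr T)\Psi$. By Lemma~\ref{lem:B}, the remainder
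\[
R=\sum_iB_i\Psi-(\Tr T)\Psi
\]
has norm at most $CN^{1+(1-K)/2}\le CN^{-2k}$.

Multiply $R$ by $\overline\Psi e^{-2N\sum_iU_s(z_i)}$, integrate, and move the derivatives off $\Psi$ by parts. They do not act on the antiholomorphic factor $\overline\Psi$, and
\[
-N^{-1}\partial\big(w\,e^{-2NU_s}\big)=e^{-2NU_s}(\xi_s-N^{-1}\partial)w
\]
for any smooth $w$. The result is
\[
Z(s)\big(Nm_s(h_s)-\Tr T\big)=\big(R,\,e^{-Ns\cL_N(f)}\Psi\big),
\]
with the scalar product of $L^2(e^{-2NU})^{\otimes N}$ on the right. We have $|N\cL_N(f)|\le CN^2$ and $Z(0)=1$. So the $j$th derivative at $s=0$ of $1/Z$ is $\OO(N^{2j})$, and that of the right side is $\OO(N^{2j-2k})$. Divide by $NZ(s)$ and differentiate $k$ times, which removes the constant $\Tr T$.
\end{proof}

\begin{proposition}\label{prop:rec}
For every $k\ge0$ there is a linear functional $\mu_k$ on $C_c^\infty(\C)$, real on real functions, such that
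\begin{equation}\label{limit}
m^{(k)}(h)=\mu_k(h)+\OO(1/N)\qquad\text{for each }h\in C_c^\infty(\C).
\end{equation}
We have $\mu_0=\nu$. If $k\ge1$ and $g$ is a lift of order $K\geq4k+3$, then
\begin{equation}\label{rec}
\sum_{l=0}^k\binom kl\mu_{k-l}(g_l)=0 .
\end{equation}
\end{proposition}

\begin{proof}
The case $k=0$ is Lemma~\ref{lem:mean}. Let $k\ge1$, and assume \eqref{limit} at all lower orders. Let $h$ be real, with a lift $g$ of order $K\geq 4k+3$. Inserting \eqref{hs} in Lemma~\ref{lem:ward} and using Leibniz's rule gives
\begin{equation}\label{step}
m^{(k)}(g)=-\sum_{l=1}^k\binom kl\mu_{k-l}(g_l)-\frac1N\,m^{(k)}(r_0)+\OO(1/N).
\end{equation}
Recall that $m^{(k)}(h)=2\Re m^{(k)}(g)$, and that $r_0$ is a finite combination of fixed test functions with bounded coefficients.

Suppose that $m^{(k)}=\OO(N^j)$ on every test function, for some $j\ge1$. Then \eqref{step} shows that $m^{(k)}=\OO(N^{j-1})$ on every real test function, and hence on every complex one. The hypothesis holds for $j=2k$, because $|N\cL_N(f)|\le CN^2$. By descent, $m^{(k)}=\OO(1)$ on every test function. One more use of \eqref{step} gives \eqref{limit} and \eqref{rec}.
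\end{proof}

By \eqref{tilt}, this proves \eqref{cq} with $c_q=(-1)^{q-1}\mu_{q-1}(f)$. It remains to compute $\mu_2(f)$ and $\mu_3(f)$.

\section{Calculation of the third and fourth cumulants}\label{sec:calc}

\subsection{Reduction to the boundary}

In this section $k\le3$, and all lifts have order $15$. Define
\[
I(w)=\frac1{2\pi\ii}\oint_\Gamma w\,\dd z=\frac1{2\pi}\int_\Gamma w\,n\,\dd S ,
\]
and
\[
\sigma_1(w)=\mu_1(w)-\frac1{4\pi}\int_Dw\,\Delta f\,\dd^2z,\qquad\sigma_2=\mu_2,\qquad\sigma_3=\mu_3 .
\]
The area integrals in \eqref{rec} add up to a total derivative:
\[
\nu(g_k)+\frac k{4\pi}\int_Dg_{k-1}\Delta f\,\dd^2z=\frac1\pi\int_D\db\big((\partial f)^kL^{k-1}g\big)\,\dd^2z=I\big((\partial f)^kL^{k-1}g\big).
\]
Thus \eqref{rec} becomes
\begin{equation}\label{brec}
\sigma_k(g)=-\sum_{l=1}^{k-1}\binom kl\sigma_{k-l}(g_l)-I\big((\partial f)^kL^{k-1}g\big).
\end{equation}

On $\Omega$, put $u=f-f^D$, $E=\partial u$ and $F=\partial f^D$, so that $\partial f=E+F$. Then $F\in\cH_{-2}$ by (B). On $\Gamma$ we have $u=0$, $\partial_nu=J$ and $E=\bar nJ/2$. Since $L^jg=j!\,\alpha_j$ on $\Gamma$ and $F^{j+1}\alpha_j\in\cH_{-2}$, Cauchy's theorem gives
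\begin{equation}\label{residue}
I\big(F^{j+1}L^jg\big)=0,\qquad j=0,1,2 .
\end{equation}

For $k=1$, \eqref{brec} and \eqref{residue} give $\sigma_1(g)=-I(Eg)=-\frac1{4\pi}\int_\Gamma Jg\,\dd S$. The last functional is real on real functions. Taking real parts, and then using linearity, we obtain
\begin{equation}\label{s1}
\sigma_1(w)=-I(Ew)\qquad\text{for all }w\in C_c^\infty(\C).
\end{equation}
By Green's formula, this recovers the known variance $c_2=-\mu_1(f)=\frac1{4\pi}\int_\C|\nabla f^D|^2\,\dd^2z$.

\subsection{Second derivative and third cumulant}

For $w$ smooth on $\Omega$ near $\Gamma$, let
\[
S(w)=\frac1{8\pi}\int_\Gamma\frac{J^2}a\,J[w]\,\dd S .
\]
Suppose that $w$ agrees on $\Gamma$ with some $\alpha\in\cH_0$. Then $w-\alpha$ vanishes on $\Gamma$, so
\[
J[w]=\partial_n(w-\alpha)=2\bar n\,\db(w-\alpha)=a\,\bar n\,Lw .
\]
For such $w$ it follows that
\begin{equation}\label{SI}
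S(w)=I(E^2Lw).
\end{equation}
Now \eqref{brec}, \eqref{s1}, \eqref{residue} and \eqref{SI} give
\[
\sigma_2(g)=I\Big(\big[2E(E+F)-(E+F)^2\big]Lg\Big)=I\big((E^2-F^2)Lg\big)=S(g).
\]
Since $S$ is real on real functions, we conclude as before that $\mu_2=S$ on $C_c^\infty(\C)$. In particular $\mu_2(f)=\frac1{8\pi}\int_\Gamma J^3a^{-1}\dd S$, which proves \eqref{c3}.

\subsection{Third derivative and fourth cumulant}

Let $g$ be a lift of $f$ itself. By \eqref{brec} and \eqref{s1},
\[
\sigma_3(g)=-3S(E\,Lg)-3S(F\,Lg)+I\Big(\big[3E(E+F)^2-(E+F)^3\big]L^2g\Big).
\]
On $\Gamma$ we have $F\,Lg=F\alpha_1\in\cH_0$, so $S(F\,Lg)=I(E^2F\,L^2g)$ by \eqref{SI}. Moreover,
\[
-3E^2F+3E(E+F)^2-(E+F)^3=2E^3-F^3,
\]
and the term $F^3$ drops out by \eqref{residue}. Put $w=g-\alpha_0$ on $\Omega$. Then $Lw=Lg$ and $w|_\Gamma=0$. Also $2\Re w=u$, because $2\Re\alpha_0=f^D$. We have found that
\begin{equation}\label{s3}
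\sigma_3(g)=-3S(E\,Lw)+2I(E^3L^2w).
\end{equation}

What remains is a local computation on $\Gamma$. Let $\gamma=\partial_nw$, let $t=\ii n$ be the unit tangent, and let a prime denote the derivative in arclength. Differentiating the vector identity $\nabla w=\gamma n$ along $\Gamma$ shows that the Hessian of $w$ in the frame $(n,t)$ has entries
\[
w_{nt}=\gamma',\qquad w_{tt}=M\gamma,\qquad w_{nn}=\Delta w-M\gamma .
\]
In this frame, frozen at the point considered, $2\db=n(\partial_n+\ii\partial_t)$. Hence
\[
\db w=\frac n2\gamma,\qquad\partial_n\db w=\frac n2(\Delta w-M\gamma+\ii\gamma'),\qquad\db^2w=\frac{n^2}4(\Delta w-2M\gamma+2\ii\gamma').
\]
The same formulas apply to the real function $u$, and give $\partial_nE=\frac{\bar n}2(\Delta f-MJ-\ii J')$ after conjugation. With $A=2M+\partial_na/a$, we obtain on $\Gamma$
\begin{align*}
E\,Lw&=\frac{J\gamma}{2a},\\
\partial_n(E\,Lw)&=\frac1{2a}\Big[\gamma\Delta f+J\Delta w-AJ\gamma+\ii(J\gamma'-J'\gamma)\Big],\\
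E^2L^2w&=\frac{J^2}{4a^2}\Big[\Delta w-A\gamma+\ii\Big(2\gamma'-\frac{a'}a\gamma\Big)\Big].
\end{align*}
Substituting in \eqref{s3}, and using $2nE=J$, yields
\[
16\pi\,\sigma_3(g)=\int_\Gamma\left[\frac{J^2}{a^2}\big(AJ\gamma-3\gamma\Delta f-J\Delta w\big)+3\frac{J^2}a\Lambda^+\Big(\frac{J\gamma}a\Big)+\ii\Big(\frac{J^3\gamma}{a^2}\Big)'\right]\dd S .
\]
The last term integrates to zero. Since $2\Re\gamma=J$ and $2\Re\Delta w=\Delta f$, we conclude that
\[
\mu_3(f)=2\Re\sigma_3(g)=\frac1{16\pi}\int_\Gamma\left[\frac{AJ^4}{a^2}-\frac{4J^3\Delta f}{a^2}+3\frac{J^2}a\Lambda^+\Big(\frac{J^2}a\Big)\right]\dd S .
\]
As $c_4=-\mu_3(f)$, this is \eqref{c4}. The proof of Theorem~\ref{thm} is complete.\qed

\section{Conclusion}

At leading order, all cumulants of a smooth linear statistic follow from the equilibrium measure through the recursion \eqref{rec}. The recursion expresses the fact that the trace of an operator on $\cP$ does not depend on the scalar product. The third and fourth cumulants are its second and third steps, and the motion of the free boundary never has to be constructed.

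The argument relies on the law being the squared modulus of a holomorphic determinant. It therefore says nothing about the formulas proposed in \cite{BLS} for $\beta\ne2$ or $d>2$. It also uses the existence of harmonic conjugates outside the droplet, in Lemma~\ref{lem:split}. This fails for disconnected droplets, where the numbers of particles in the components fluctuate.

\appendix

\section{An exact check in the Ginibre ensemble}\label{app:ginibre}

Take $U=|z|^2/2$ and $f=|z|^2$. Cutting off $f$ outside a neighborhood of the closed unit disk changes each cumulant by an exponentially small amount, by Lemma~\ref{lem:bounds}. The operator $B=N^{-1}z\partial$ preserves $\cP$ exactly and has trace $(N-1)/2$. The associated function is $h_s=(1+s)|z|^2-1/N$. The identity $Nm_s(h_s)=\Tr B$ of Section~\ref{sec:method} gives $m_s(f)=\frac{N+1}{2N(1+s)}$. By \eqref{tilt},
\[
\langle\cL_N(f)^q\rangle_c=\frac{(q-1)!}2\big(N^{2-q}+N^{1-q}\big).
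\]
Here $a=J=2$, $M=1$ and $\Delta f=4$. Formulas \eqref{c3} and \eqref{c4} give $c_3=1$ and $c_4=\frac18(32-8)=3$, in agreement with the exact values. The example also shows that the error terms in Theorem~\ref{thm} have the right order.

\end{document}
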